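\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\uf}{{\mathrm{uf}}}

\begin{document}

\title{Quasiconformal Classification and Homogeneity of Surfaces of Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider hyperbolic surfaces with bounded geometry and with genus near every point, which are non-amenable or have property~A. We show that a quasi-isometry between two such surfaces is at bounded distance from a quasiconformal homeomorphism if and only if it coarsely preserves the fundamental class and the area. This classifies, up to quasiconformal equivalence, the infinite regular covers of closed surfaces that have positive genus. Under the same alternative, it gives in positive genus the geometric characterization of uniformly quasiconformally homogeneous surfaces asked for by Bonfert-Taylor, Canary and Taylor. The non-amenable ones correspond bijectively to homogeneous pairs consisting of a non-amenable graph and a uniformly finite $2$-cycle.
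\end{abstract}

\section{Introduction and statement of results}

A hyperbolic manifold $M$ is \emph{uniformly quasiconformally homogeneous} if, for some $K$, any point can be carried to any other by a $K$-quasiconformal homeomorphism of $M$. The notion originates with Gehring and Palka~\cite{GP}. In dimensions $n\geq 3$, Bonfert-Taylor, Canary, Martin and Taylor~\cite{BCMT} proved that these manifolds are exactly the regular covers of closed hyperbolic orbifolds, and that $K$ is bounded away from $1$ unless $M=\HH^n$. Both results depend on rigidity, which fails for surfaces. The survey~\cite{BCT} accordingly poses two main questions in dimension two: whether $K$ is bounded away from $1$, and whether the homogeneous surfaces have a geometric characterization. Kwakkel and Markovic~\cite{KM} answered the first in genus zero. Concerning the second, Bonfert-Taylor, Canary, Souto and Taylor~\cite{BCST} used Diestel--Leader graphs to construct \emph{exotic} homogeneous surfaces, that is, ones not quasiconformally equivalent to any regular cover of a closed orbifold. Basmajian and Vlamis~\cite{BV} reduced the problem to four topological types, three of them of infinite genus. They solved it for one of these, the ladder, by showing that it has no exotic examples.

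\medskip

This paper treats the second question in positive genus. The answer comes from a theorem that decides when two surfaces are quasiconformally equivalent in the first place. Closed surfaces are always uniformly quasiconformally homogeneous~\cite{BCMT}, so all hyperbolic surfaces below are non-compact, and quasiconformal maps preserve orientation.

A hyperbolic surface $M$ has \emph{bounded geometry} if its injectivity radius is bounded below. It has \emph{dense genus} if, for some $R$, every ball of radius $R$ contains two simple closed curves that cross exactly once. A surface of bounded geometry has a fundamental class in the uniformly finite homology $H_2^{\uf}$ of Block and Weinberger~\cite{BW}. We call a quasi-isometry \emph{admissible} if it preserves this class and preserves the area of bounded sets up to an error controlled by their boundary. It is \emph{$L$-admissible} if all constants involved are at most $L$. For non-amenable surfaces the condition on area is automatic. Finally, we use a mild large-scale hypothesis called \emph{tileability}. It holds for every non-amenable surface and every surface with property~A, and hence for every surface quasi-isometric to a finitely generated group. Precise definitions are in section~\ref{sec:prelim}.

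\begin{thma}[Classification]
Let $M$ and $M'$ be tileable hyperbolic surfaces with bounded geometry and dense genus. A quasi-isometry $\varphi\colon M\to M'$ is at bounded distance from a quasiconformal homeomorphism if and only if it is admissible. If $\varphi$ is $L$-admissible, the homeomorphism can be chosen bi-Lipschitz, with bi-Lipschitz constant and distance to $\varphi$ bounded in terms of $L$, $M$ and $M'$.
\end{thma}

\begin{thmb}[Homogeneous surfaces]
Let $M$ be a hyperbolic surface of positive genus. If $M$ is uniformly quasiconformally homogeneous, then
\begin{itemize}
\item[\textup{(i)}] $M$ has bounded geometry and dense genus, and
\item[\textup{(ii)}] for some $L$ and all $p,q\in M$, there is an $L$-admissible quasi-isometry $\varphi\colon M\to M$ with $d(\varphi(p),q)\leq L$.
\end{itemize}
Conversely, a tileable surface satisfying \textup{(i)} and \textup{(ii)} is uniformly quasiconformally homogeneous.
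\end{thmb}

In the non-amenable case the surface can be removed from the description altogether. A \emph{pair} $(X,c)$ consists of a connected graph $X$ of bounded degree and a uniformly finite $2$-cycle $c$ on $X$. Two pairs are equivalent if some quasi-isometry carries the homology class of one cycle to that of the other. A pair is \emph{homogeneous} if such self-equivalences act transitively with uniform constants. Let $X_M$ denote the $1$-skeleton of a triangulation of $M$ of bounded geometry, and $[M]$ its fundamental cycle.

\begin{thmc}[Non-amenable surfaces]
The assignment $M\mapsto (X_M,[M])$ is a bijection from the quasiconformal classes of non-amenable hyperbolic surfaces with bounded geometry and dense genus onto the equivalence classes of pairs $(X,c)$ with $X$ non-amenable. The uniformly quasiconformally homogeneous surfaces correspond exactly to the homogeneous pairs.
\end{thmc}

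The proof of Theorem A runs as follows. We cut both surfaces along a partition into large tiles. A homology between the fundamental cycles allows us to make the two cutting patterns identical by attaching tubes. This is the stabilization Lemma, and it uses a number of tubes proportional to the boundary of the tiles rather than to their volume. Each tube can be slid into a small handle. By tileability, the handles already present in the surfaces suffice to pay for all the tubes. The two surfaces then consist of a common core with handles attached, and the condition on area matches the handles.

The argument combines two known ideas. One is the stable classification of maps from closed surfaces by their class in $H_2$, due to Livingston~\cite{Liv}; see also~\cite{DT}. The other is Whyte's criterion for a quasi-isometry to be close to a bijection~\cite{Whyte}, of which Theorem A is a two-dimensional analogue. Uniformly finite homology was applied to the classification of certain high-dimensional manifolds of bounded geometry by Attie~\cite{Attie}.

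\begin{cor}[Regular covers]\label{cor:covers}
Two infinite regular covers of closed hyperbolic surfaces, both of positive genus, are quasiconformally equivalent if and only if there is an admissible quasi-isometry between them. Moreover:
\begin{itemize}
\item[\textup{(i)}] The surfaces with bounded geometry and dense genus that are quasi-isometric to the $3$-regular tree form a single quasiconformal class. Those quasi-isometric to $\HH^2$ form one class for each integer $d\geq 0$. Each of these classes contains a regular cover of a closed surface.
\item[\textup{(ii)}] Two $\Z^2$-covers of closed hyperbolic surfaces are quasiconformally equivalent if and only if the maps to the torus that define them have the same degree, up to sign.
\end{itemize}
\end{cor}

The exotic surfaces of~\cite{BCST} are quasi-isometric to vertex-transitive graphs, and they are detected by not being quasi-isometric to any group. Neither feature is necessary.

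\begin{cor}[Exotic surfaces]\label{cor:exotic}
\begin{itemize}
\item[\textup{(i)}] There are continuum many pairwise non-quasi-isometric uniformly quasiconformally homogeneous surfaces, none of which is quasi-isometric to a locally finite vertex-transitive graph.
\item[\textup{(ii)}] There is an exotic uniformly quasiconformally homogeneous surface that is quasi-isometric to $\HH^3$, and hence to a regular cover of a closed surface.
\end{itemize}
\end{cor}

Section~\ref{sec:prelim} contains the definitions and the combinatorial tools. The theorems and corollaries are proved in section~\ref{sec:main}. Section~\ref{sec:remarks} describes what remains open; this includes the first question of~\cite{BCT}, which we do not settle.

\section{Preliminaries}\label{sec:prelim}

Throughout, a quantity is called \emph{bounded} if it is at most a constant depending only on the bounds in the hypotheses. The relations $\approx$, $\sim$ and $\cong$ introduced below involve constants, and every statement about them is meant in this quantitative sense.

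\subsection{Definitions}

A \emph{graph} $X$ is connected, infinite and of bounded degree. We identify it with its vertex set, equipped with the path metric. For $F\subset X$, let $N_r(F)$ be the closed $r$-neighbourhood and put $\partial F=N_1(F)\setminus F$. For fixed $r$, the number of vertices within distance $r$ of both $F$ and its complement is $O(|\partial F|)$. The graph is \emph{non-amenable} if $|\partial F|\geq h|F|$ for some $h>0$ and all finite $F$.

For a function $a$ on $X$, write $a(F)=\sum_{x\in F}a(x)$. For bounded functions $a,a'$, we write $a\approx a'$ if
\begin{equation}\label{eq:approx}
|a(F)-a'(F)|\leq C|\partial F|\qquad\text{for some $C$ and all finite $F\subset X$.}
\end{equation}
Moving the mass of $a$ a bounded distance does not change its class. On a non-amenable graph, any two bounded functions satisfy~\eqref{eq:approx}.

A \emph{uniformly finite $n$-chain} is a formal sum of ordered tuples $(x_0,\dots,x_n)$ of bounded diameter, with bounded integer coefficients. Its \emph{size} is the larger of the two bounds. With the usual boundary operator these chains define $H_n^{\uf}(X)$. We write $c\sim c'$ if $c-c'=\partial b$ for a uniformly finite chain $b$. Quasi-isometries push chains forward, and maps at bounded distance give homologous cycles, by the prism operator. A finite cycle of bounded diameter bounds its cone. A pair $(X,c)$ is \emph{homogeneous} if there is an $L$ such that, for all $x,y\in X$, some $(L,L)$-quasi-isometry $\varphi$ of $X$ satisfies $d(\varphi(x),y)\leq L$ and $\varphi_*c-c=\partial b$ with $b$ of size at most $L$.

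A \emph{tiling} $\TT$ of $X$ is a partition into sets of bounded diameter, called tiles. Let $\partial\TT$ be the set of vertices adjacent to a vertex of another tile.

\begin{defn}[Tileable graphs]
A graph $X$ is \emph{tileable} if for every $\eta>0$ there are a tiling $\TT$ and an $r$ such that
\begin{equation}\label{eq:tile}
|F\cap\partial\TT|\leq\eta\,|N_r(F)|\qquad\text{for all finite $F\subset X$.}
\end{equation}
\end{defn}

Let $M$ be a hyperbolic surface of bounded geometry. The Delaunay triangulation of a maximal $\epsilon$-separated set, for small $\epsilon$, is a geodesic triangulation with bounded degrees whose side lengths and angles are bounded away from $0$. Thus $M$ is bi-Lipschitz to the surface glued from unit equilateral triangles in the same pattern. Let $X_M$ be the $1$-skeleton. We call $M$ non-amenable or tileable if $X_M$ is. Order the vertices. The \emph{fundamental cycle} $[M]$ is the sum of the triangles, each written as an increasing triple, with sign given by the orientation. Let $a_M(v)$ be one third of the total area of the triangles at $v$.

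\begin{defn}[Admissible maps]
A quasi-isometry $\varphi\colon M\to M'$, regarded as a map $X_M\to X_{M'}$, is \emph{admissible} if
\[ \varphi_*[M]\sim[M']\qquad\text{and}\qquad \varphi_*a_M\approx a_{M'}. \]
It is \emph{$L$-admissible} if it is an $(L,L)$-quasi-isometry, the first relation holds with a chain of size at most $L$, and the second holds with $C=L$.
\end{defn}

Put $e_M(v)=1-\deg(v)/6$. The area of a hyperbolic triangle is $\pi$ minus its angle sum. Summing over the triangles with all vertices in a finite set $F$ gives $a_M(F)=\sum_{v\in F}(\pi\deg(v)/3-2\pi)+O(|\partial F|)$, that is,
\begin{equation}\label{eq:GB}
a_M\approx-2\pi e_M.
\end{equation}

We also recall that a $K$-quasiconformal homeomorphism between hyperbolic surfaces is a $(K,K\log 4)$-quasi-isometry, with a modulus of continuity depending only on $K$~\cite[Theorem 11.2]{Vuo}.

\subsection{Surfaces over a graph}

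We allow triangulations to be $\Delta$-complexes: the corners of each triangle are ordered, and sides are glued by order-preserving maps. Two barycentric subdivisions make such a triangulation simplicial.

\begin{defn}[Models]
A \emph{surface over $X$} is an oriented triangulated surface without boundary, possibly disconnected, with bounded degrees, whose vertices are labelled by points of $X$. Each label is used a bounded number of times, and the labels of adjacent vertices are at bounded distance. It is a \emph{model} if it is connected and the labelling is a quasi-isometry from its $1$-skeleton to $X$.
\end{defn}

For a surface $M$ over $X$, we regard $[M]$ and $e_M$ as a cycle and a function on $X$, by means of the labels. The label of an arbitrary point is that of a vertex of a triangle containing it. A subdivision is \emph{bounded} if it is linear and cuts each triangle into a bounded number of triangles. New vertices receive the labels of nearby old ones. A subsurface has \emph{bounded size} if it consists of a bounded number of triangles of a bounded subdivision.

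We write $M\cong M'$ if there is an orientation-preserving homeomorphism that is simplicial on bounded subdivisions and moves labels a bounded distance. We call such a map an \emph{equivalence}. Two bounded subdivisions have a common bounded subdivision, so equivalences can be composed. The following fact turns topological statements into bounded ones.

\begin{lem}\label{lem:finite}
Let $P,P'$ be compact connected oriented triangulated surfaces of the same genus, with at most $n$ triangles each. Every orientation-preserving simplicial isomorphism $\partial P\to\partial P'$ extends to an orientation-preserving homeomorphism that is simplicial on subdivisions whose number of triangles is bounded in terms of $n$.
\end{lem}

\begin{proof}
A piecewise linear extension exists by the classification of compact surfaces. For given $n$ there are only finitely many cases, and we fix one extension in each.
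\end{proof}

In the same way, a bounded subdivision with its own equilateral metric is bi-Lipschitz to the original surface: space the new vertices equally along each edge, and extend over the finitely many types of subdivided triangle. Hence, if $M\cong M'$, there is an orientation-preserving bi-Lipschitz homeomorphism $M\to M'$ that moves labels a bounded distance.

For finite $F\subset X$, let $M[F]$ be the set of points at which the barycentric coordinates of the vertices labelled in $F$ add up to at least $2/3$. This is a compact subsurface, and it deformation retracts onto the full subcomplex spanned by those vertices.

\begin{lem}[Invariance]\label{lem:invariance}
Let $M,M'$ be models and let $f\colon M\to M'$ be a uniformly continuous, orientation-preserving homeomorphism that moves labels a bounded distance. Then $[M]\sim[M']$ and $e_M\approx e_{M'}$. In particular, this holds if $M\cong M'$.
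\end{lem}

\begin{proof}
After a bounded number of barycentric subdivisions, $f$ has a simplicial approximation. It is proper and of degree one, so it carries the simplicial fundamental cycle of $M$ to that of $M'$. Subdividing, reordering vertices, discarding degenerate simplices and moving labels each change a cycle by the boundary of a chain of bounded size, since the standard chain homotopies are given by local formulas. Thus $[M]\sim[M']$.

Counting simplices vertex by vertex gives $\chi(M[F])=e_M(F)+O(|\partial F|)$. The surface $M[F]$ has $O(|\partial F|)$ boundary circles. Each of its components has a boundary circle, because $M$ is connected and non-compact. So its total genus satisfies
\[ g(M[F])=-\tfrac12e_M(F)+O(|\partial F|). \]
For a bounded $r$ we have $f(M[F])\subset M'[N_r(F)]$, and genus is monotone under inclusion. Both $|N_r(F)\setminus F|$ and $|\partial N_r(F)|$ are $O(|\partial F|)$. Hence $-e_M(F)\leq-e_{M'}(F)+O(|\partial F|)$. The opposite inequality follows by using $f^{-1}$.
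\end{proof}

Applied to the identity map, the lemma and~\eqref{eq:GB} show that admissibility does not depend on the choice of triangulations.

\subsection{Combinatorial estimates}

We regard a bounded function $D\colon X\to\Z_{\geq0}$ as a multiset. It is \emph{dense} if its support meets every ball of some radius $R$. In that case there is a $\kappa>0$ with
\begin{equation}\label{eq:dense}
D(N_R(A))\geq\kappa|A|\qquad\text{for all finite $A\subset X$.}
\end{equation}
By Hall's marriage theorem, if $D(F)\leq D'(N_r(F))$ for all finite $F$, then there is an injection from $D$ to $D'$ moving points by at most $r$. The next lemma is due to Whyte~\cite{Whyte}. We include a proof because we need the uniformity of the bound.

\begin{lem}[Matching]\label{lem:matching}
If $D$ and $D'$ are dense and $D\approx D'$, then there is a bijection from $D$ to $D'$ that moves points a bounded distance.
\end{lem}

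\begin{proof}
Let $R,\kappa$ satisfy~\eqref{eq:dense} for both functions, let $C$ be as in~\eqref{eq:approx}, and take an integer $m>3R+C/\kappa$. For finite $F$, put $F_i=N_i(F)$, and choose $j$ with $R\leq j<m$ for which $|\partial F_j|$ is least. Let $A^-$ be the union of the shells $\partial F_i$ with $R\leq i<j-R$. Let $A^+$ be the union of those with $j+R\leq i<m$. Then
\[ N_R(A^-)\subset F_j\setminus F,\qquad N_R(A^+)\subset F_{m+R}\setminus F_j, \]
and $|A^-|+|A^+|\geq(m-3R)|\partial F_j|$. Therefore
\begin{align*}
D(F)&\leq D(F_j)-\kappa|A^-|\leq D'(F_j)+C|\partial F_j|-\kappa|A^-|\\
&\leq D'(F_{m+R})+C|\partial F_j|-\kappa(|A^-|+|A^+|)\leq D'(F_{m+R}).
\end{align*}
By symmetry and Hall's theorem, there are injections in both directions that move points by at most $m+R$. The Schr\"oder--Bernstein construction combines them into a bijection.
\end{proof}

\begin{lem}\label{lem:tileable}
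Tileability is a quasi-isometry invariant. Non-amenable graphs and graphs with property~A are tileable. In particular, so is every Cayley graph of an infinite finitely generated group.
\end{lem}

\begin{proof}
Let $\psi\colon Y\to X$ be a quasi-isometry and pull back a tiling satisfying~\eqref{eq:tile}. The boundary of the new tiling is mapped into a bounded neighbourhood of $\partial\TT$. So~\eqref{eq:tile} holds in $Y$, with a larger $r$ and with $\eta$ multiplied by a constant independent of $\TT$ and $r$.

If $X$ is non-amenable, then $|N_r(F)|\geq(1+h)^r|F|$, and the tiling by single points will do.

Property~A implies uniform local amenability~\cite{BNSWW}: for every $\eta>0$ there is an $s$ such that each non-empty finite $A\subset X$ contains a non-empty set $T$ of diameter at most $s$ with $|A\cap\partial T|\leq\eta|T|$. Tile a large ball $B$ by repeatedly removing such a set $T$ from the part $A$ that remains. Charge the endpoints of each edge between two tiles to the tile removed first. If $\Delta$ bounds the degrees, a tile $T$ is charged with at most $(\Delta+1)\eta|T|$ vertices, all in $N_1(T)$. Hence
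\[ |F\cap\partial\TT|\leq(\Delta+1)\eta\,|N_{s+1}(F)|\qquad\text{whenever $N_1(F)\subset B$.} \]
Let $B$ exhaust $X$ and pass to a limit by a diagonal argument.

The last assertion follows because amenable groups have property~A~\cite{NY}.
\end{proof}

\section{Quasiconformal classification of surfaces of positive genus}\label{sec:main}

\subsection{The handle Lemma}

A \emph{bounded family of discs} in a surface over $X$ is a family of pairwise disjoint closed discs of bounded size in one bounded subdivision.

\begin{lem}\label{lem:discs}
Let $(B_i)$ and $(B_i')$ be bounded families of discs in a model $M$, with $d(B_i,B_i')$ bounded. Any orientation-preserving homeomorphisms $B_i\to B_i'$ that are simplicial on bounded subdivisions extend to an equivalence $M\to M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:finite}, an equivalence supported in disjoint regular neighbourhoods of the $B_i$ shrinks them to any prescribed small triangles inside them. The same holds for the $B_i'$. So we may assume that all discs of both families are pairwise disjoint.

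Join $B_i$ to $B_i'$ by an arc of bounded length that avoids the other discs. A regular neighbourhood of the arc and the two discs is a disc $U_i$ of bounded size, which meets no $B_j$ or $B_j'$ with $j\neq i$. Apply Lemma~\ref{lem:finite} to the annuli $U_i\setminus\operatorname{Int}B_i$ and $U_i\setminus\operatorname{Int}B_i'$. This extends the given map $B_i\to B_i'$ to a homeomorphism $h_i$ supported in $U_i$.

Each $U_i$ meets a bounded number of the others. Colour the indices with a bounded number of colours, so that the $U_i$ of one colour are disjoint. The $h_i$ of one colour together form an equivalence, and we compose these equivalences. Since $h_i$ fixes $B_j$ and $B_j'$ pointwise for $j\neq i$, the composition is the required map.
\end{proof}

To \emph{attach a tube} is to remove the interiors of two disjoint discs, the \emph{feet}, and to identify their boundaries by an orientation-reversing map. A family of tubes is \emph{bounded} if the feet form a bounded family, the two feet of each tube have labels at bounded distance, and the identifications are simplicial on a bounded subdivision.

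Let $M$ be a model and let $D\colon X\to\Z_{\geq0}$ be bounded. Choose a bounded family of discs, $D(x)$ of them with labels near $x$, and replace each by a one-holed torus of bounded size. We denote the resulting model by $M\#D$.

\begin{lem}[Handle Lemma]\label{lem:handle}
Let $M$ and $M'$ be models.
\begin{itemize}
\item[\textup{(i)}] Attach a bounded family of tubes to $M$, and assign to each tube a point of $X$ at bounded distance from the labels of its feet. If $D$ is the multiset of these points, the resulting surface is equivalent to $M\#D$.
\item[\textup{(ii)}] If $M\cong M'$ and there is a bijection from $D$ to $D'$ moving points a bounded distance, then $M\#D\cong M'\#D'$. Also $(M\#D_1)\#D_2\cong M\#(D_1+D_2)$.
\item[\textup{(iii)}] $[M\#D]\sim[M]$ and $e_{M\#D}\approx e_M-2D$.
\item[\textup{(iv)}] If $M$ has dense genus, then $M\cong M_0\#(D_1+D_2)$ for a model $M_0$ and dense $D_1,D_2$.
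\end{itemize}
\end{lem}

\begin{proof}
Replacing a disc by a one-holed torus is the same, up to equivalence, as attaching a tube with both feet in that disc. Lemma~\ref{lem:discs} moves all feet to such standard positions, respecting the identifications. This proves (i). The same lemma moves the discs that define $M\#D$ to any other permitted choice, and (ii) follows.

Each replacement changes the fundamental cycle by a finite cycle of bounded size and diameter, which bounds its cone. It also lowers the sum of $e_M$ over the vertices involved by $2$. This proves (iii).

For (iv), use a sufficiently separated net to choose pairwise disjoint subsurfaces of bounded size and positive genus, two of them near each point of the net. There are finitely many combinatorial types, so each contains a one-holed torus of bounded size. Replace these tori by discs to obtain $M_0$. It is a model, because a path through a torus can be rerouted along its boundary. Let $D_1$ count one torus of each pair and $D_2$ the other.
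\end{proof}

\subsection{The stabilization Lemma}

In the next lemma it is essential that $C_0$ does not depend on the tiling. All other bounds in the conclusion may depend on the diameter of the tiles.

\begin{lem}[Stabilization Lemma]\label{lem:stable}
Let $M$ and $M'$ be models over $X$ with $[M]\sim[M']$. There is a bounded constant $C_0$ with the following property. For every tiling $\TT$ of $X$ there are a model $N$ and bounded functions $E,E',G,G'\colon X\to\Z_{\geq0}$ such that
\[ M\#E\cong N\#G,\qquad M'\#E'\cong N\#G', \]
where $E$ and $E'$ are supported on $\partial\TT$ and are at most $C_0$.
\end{lem}

\begin{proof}
After a bounded subdivision and a bounded change of labels, we may assume that every point of $X$ labels a vertex of $M$ and a vertex of $M'$. Write $[M]-[M']=\partial b$. These choices are made before the tiling is given.

Each triangle has a label $(x_0,x_1,x_2)$ and a sign. Each of its sides has a label $(x,y)$ and a sign, which records whether the direction of the side agrees with the boundary orientation of the triangle. Call a tuple, or a simplex labelled by it, \emph{mixed} if it meets more than one tile.

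\medskip
\emph{Step 1: matching the mixed triangles.}
For each mixed $4$-tuple with coefficient $n$ in $b$, add to $M'$, as new components, $|n|$ copies of the boundary of a tetrahedron labelled by that tuple. Orient them according to the sign of $n$. The faces of the other $4$-tuples are not mixed. So for each mixed triple $\tau$, the signed numbers of triangles labelled $\tau$ in the two surfaces now agree. If the unsigned numbers differ, add to the deficient surface enough spheres made of two triangles $+\tau$ and $-\tau$.

We obtain surfaces $M_1$ and $M_1'$ over $X$, and a bijection between their mixed triangles that preserves labels and signs. Every added sphere contains a mixed triangle. The number of triangles with a given vertex label is bounded independently of $\TT$, and so is the diameter of the label of a triangle.

\medskip
\emph{Step 2: cutting along the tiling.}
For each tile $T$ put $P_T=M_1[T]$. These subsurfaces are compact and pairwise disjoint. Let $W$ be the closure of their complement. It lies in the mixed triangles. It meets each of them in a quadrilateral or a hexagon, according as the labels lie in two or in three tiles. It is obtained by gluing these polygons along the middle thirds of the mixed edges. Thus $W$, together with the assignment of its boundary circles to tiles, is determined by the mixed triangles and the pairing of their mixed sides. Define $P_T'$ and $W'$ in $M_1'$ in the same way.

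\medskip
\emph{Step 3: connecting the pieces.}
For each tile $T$, choose a component of $P_T$ that lies in $M$. Join every other component of $P_T$ to it by a tube with feet in the interior of $P_T$. No component of $P_T$ is closed, since $M$ is connected and non-compact and each added sphere contains a mixed triangle. So each component meets a mixed triangle, and we can charge these tubes to mixed triangles, at most three to each. Every added sphere is now joined directly to $M$ by at least one tube. Do the same in $M_1'$, and call the result $\Sigma'$.

\medskip
\emph{Step 4: changing the pairing.}
Fix a mixed pair $(x,y)$, and let $k$ be the number of positive sides labelled $(x,y)$. Both $M_1$ and $M_1'$ pair these sides with the $k$ negative ones. Under the bijection of Step~1, the two pairings differ by a product of fewer than $k$ transpositions.

One tube realizes one transposition. Next to each of the two positive sides involved, take a thin rectangle $[-1,1]\times[0,3]$ parallel to the side. Choose it so that the parts with second coordinate in $[0,1]$, $[1,2]$ and $[2,3]$ lie in the piece of the tile of $x$, in $W$, and in the piece of the tile of $y$, respectively. Let the first coordinate increase away from the side, into the triangle. Since both sides are positive, the two rectangles carry the same orientation. Remove their interiors and identify their boundaries by $(s,t)\mapsto(-s,t)$. This attaches a tube. It cuts two bands of $W$ and reconnects them crosswise, which is the required transposition. It changes each of the two pieces by removing two half-discs along the boundary and gluing the resulting arcs, so the pieces stay connected.

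Realize the successive transpositions by rectangles at successive distances from the sides, disjoint from each other and from the feet of Step~3. Do this for every mixed pair, and call the result $\Sigma$. These tubes can also be charged to mixed triangles, at most three to each.

\medskip
\emph{Step 5: the common core.}
Up to equivalence, both $\Sigma$ and $\Sigma'$ now consist of $W'$ together with one connected compact surface of bounded size for each tile $T$, attached along the boundary circles assigned to $T$. Let $N$ be obtained by attaching a connected planar surface of bounded size for each tile instead. Let $G$ and $G'$ place the genus of the corresponding piece of $\Sigma$ and $\Sigma'$ at one point of $T$.

For each sphere added to $M$, single out one tube of Step~3 that joins it to $M$. Attaching only these tubes replaces discs of $M$ by discs of bounded size, so it gives a model equivalent to $M$. The surface $\Sigma$ arises from this model by attaching a bounded family of tubes. In particular $\Sigma$ is a model. So is $N$, which differs from $\Sigma$ only in connected pieces of bounded size. By Lemma~\ref{lem:finite}, $\Sigma\cong N\#G$ and $\Sigma'\cong N\#G'$.

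Finally, the label of each mixed triangle lies at a distance from $\partial\TT$ that is bounded independently of $\TT$. Assign each remaining tube to a point of $\partial\TT$ nearest to the triangle it is charged to, and let $E$ count the tubes assigned to each point. By Step~1, $E\leq C_0$ with $C_0$ independent of $\TT$. The handle Lemma gives $\Sigma\cong M\#E$. In the same way $\Sigma'\cong M'\#E'$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Put $X=X_{M'}$. Label the vertices of $M'$ by themselves and those of $M$ by $\varphi$. Both surfaces are then models over $X$. By~\eqref{eq:GB}, $\varphi$ is admissible precisely when
\begin{equation}\label{eq:hyp}
[M]\sim[M']\qquad\text{and}\qquad e_M\approx e_{M'}.
\end{equation}
If $\varphi$ is at bounded distance from a quasiconformal homeomorphism, then~\eqref{eq:hyp} follows from Lemma~\ref{lem:invariance}. This direction needs neither dense genus nor tileability. It shows that every $K$-quasiconformal homeomorphism $M\to M'$ is $L$-admissible, with $L$ depending only on $K$, $M$ and $M'$.

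Conversely, assume~\eqref{eq:hyp}. By the handle Lemma we can write
\[ M\cong M_0\#(D_1+D_2),\qquad M'\cong M_0'\#(D_1'+D_2'), \]
with all four functions dense, and then $[M_0]\sim[M]\sim[M']\sim[M_0']$. Let $C_0\geq1$ be the constant of the stabilization Lemma for $M_0$ and $M_0'$. Let $R,\kappa$ satisfy~\eqref{eq:dense} for $D_1$ and $D_1'$. Only now do we choose the tiling: let $\TT$ and $r$ satisfy~\eqref{eq:tile} with $\eta=\kappa/C_0$. The stabilization Lemma gives
\[ M_0\#E\cong N\#G,\qquad M_0'\#E'\cong N\#G', \]
and for every finite $F\subset X$ we have
\[ E(F)\leq C_0|F\cap\partial\TT|\leq\kappa|N_r(F)|\leq D_1(N_{r+R}(F)). \]
By Hall's theorem, $E$ injects into $D_1$ with bounded displacement. Let $D_3$ be the sum of $D_2$ and the unused part of $D_1$. Then $D_3$ is dense, and the handle Lemma gives
\[ M\cong M_0\#(E+D_3)\cong N\#(G+D_3). \]
Likewise $M'\cong N\#(G'+D_3')$ with $D_3'$ dense. By Lemma~\ref{lem:invariance}, Lemma~\ref{lem:handle}(iii) and~\eqref{eq:hyp},
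\[ e_N-2(G+D_3)\approx e_M\approx e_{M'}\approx e_N-2(G'+D_3'). \]
Hence $G+D_3\approx G'+D_3'$. Both functions are dense, so Lemma~\ref{lem:matching} and Lemma~\ref{lem:handle}(ii) give $M\cong M'$. This yields an orientation-preserving bi-Lipschitz homeomorphism $M\to M'$ that moves labels a bounded distance. In other words, it is at bounded distance from $\varphi$. Every bound in the argument depends only on $L$, $M$ and $M'$.
\end{proof}

\subsection{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem B]
Let $M$ be $K$-quasiconformally homogeneous and of positive genus. It has bounded geometry by~\cite[Theorem 1.1]{BCMT}. Some ball $B(p,R)$ contains two simple closed curves that cross once. A $K$-quasiconformal homeomorphism taking $p$ to $q$ carries them into $B(q,KR+K\log4)$, so the genus is dense. Condition (ii) follows from the first part of the proof of Theorem A.

Conversely, let $M$ be tileable and satisfy (i) and (ii). Given $p,q\in M$, Theorem A provides a quasiconformal homeomorphism $f$ for which the dilatation and $d(f(p),q)$ are bounded independently of $p$ and $q$. Join $f(p)$ to $q$ by a bounded number of steps, each shorter than half the injectivity radius of $M$. Each step is made by a map of bounded dilatation supported in an embedded disc~\cite[Lemma 3.1]{GP}. Composing these maps with $f$ proves the claim.
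\end{proof}

For Theorem C it remains to construct the surfaces.

\begin{lem}[Realization]\label{lem:realize}
For every pair $(X,c)$ there are a hyperbolic surface $M$ with bounded geometry and dense genus, and a quasi-isometry $\varphi\colon X_M\to X$, such that $\varphi_*[M]\sim c$.
\end{lem}

\begin{proof}
For each triple $\tau$, take $|c(\tau)|$ triangles labelled $\tau$, with the sign of $c(\tau)$. Since $\partial c=0$, we can pair the sides with any given label so that paired sides have opposite signs. Glue them. Finitely many corners have a given label, so the vertex links are circles. We obtain a surface $Z$ over $X$ with $[Z]=c$.

For each $x\in X$, add a torus $S_x$ with all labels equal to $x$. Join $S_x$ to $S_y$ by a tube whenever $x$ and $y$ are adjacent. Also join $S_x$ by a tube to a small disc at each vertex of $Z$ labelled $x$. The result $M$ is a model with dense genus. Each torus and each tube changes the fundamental cycle by a cycle of bounded size and diameter, so $[M]\sim c$.

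Subdivide $M$ so that it is simplicial, and give it the conformal structure defined by equilateral triangles. It is then a hyperbolic Riemann surface. Let $z_v$ map the open star of a vertex $v$ conformally onto the unit disc, with $z_v(v)=0$. There are finitely many local configurations, so the discs $\{|z_v|<\rho\}$ cover $M$ for some $\rho<1$. Fix $\rho<\rho_1<\rho_2<1$. The transition maps between the discs $\{|z_v|\leq\rho_1\}$ have derivatives bounded above and below.

Write the hyperbolic metric as $e^{u_v}|dz_v|$, so that $\Delta u_v=e^{2u_v}$. By the Schwarz Lemma, $u_v\leq C$ on $\{|z_v|\leq\rho_2\}$. Thus $w=C-u_v$ is non-negative with bounded Laplacian, and Harnack's inequality gives $\sup w\leq C'(\inf w+1)$ on $\{|z_v|\leq\rho_1\}$. If the $u_v$ were not bounded below on these discs, the metric would be arbitrarily small on chains of charts of any fixed length. Two curves crossing once in a nearby torus $S_x$ would then both be arbitrarily short, contradicting the Collar Lemma~\cite{Buser}. So $|u_v|$ is bounded on $\{|z_v|\leq\rho_1\}$.

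It follows that the hyperbolic metric has bounded geometry and dense genus, and that the identity map from the equilateral metric is a uniformly continuous quasi-isometry. Lemma~\ref{lem:invariance} now transfers the relation $[M]\sim c$ to a geodesic triangulation.
\end{proof}

\begin{proof}[Proof of Theorem C]
Non-amenable surfaces are tileable by Lemma~\ref{lem:tileable}. For them the condition on area holds for every quasi-isometry, with a constant controlled by the quasi-isometry constants. So the assignment is well defined and injective by Theorem A, and it is surjective by Lemma~\ref{lem:realize}. Homogeneity of a pair is preserved by equivalence. For the pair $(X_M,[M])$ it is exactly condition (ii) of Theorem B.
\end{proof}

We write $M(X,c)$ for a surface corresponding to a non-amenable pair $(X,c)$.

\subsection{Proofs of the corollaries}

We use the following standard fact. If $X$ is the $1$-skeleton of the universal cover of a finite aspherical complex, then $H_*^{\uf}(X)$ is computed by the simplicial chains of that cover with bounded coefficients. Indeed, the usual chain equivalence between tuples and simplices can be chosen equivariantly, and is then bounded. In particular, $H_2^{\uf}$ vanishes for a regular tree. For $\HH^2$ and $\R^2$ it is infinite cyclic, generated by the fundamental class.

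\begin{proof}[Proof of Corollary~\ref{cor:covers}]
An infinite regular cover of positive genus has bounded geometry and dense genus. It is quasi-isometric to its deck group, hence tileable. So Theorem A applies.

(i) By Theorem C, there is one class over the tree. The classes over $\HH^2$ correspond to the integers modulo the action of the quasi-isometries. These act by $\pm1$, and both signs occur. For a regular cover over the tree, map the fundamental group of a closed surface of genus $3$ onto a free group of rank $2$, killing a one-holed torus. Over $\HH^2$, let $S_0$ be a closed hyperbolic surface. Let $S$ be the connected sum of a torus, $d+1$ copies of $S_0$, and one copy of $S_0$ with reversed orientation. The natural map $S\to S_0$ has degree $d$ and is surjective on fundamental groups. The cover of $S$ with deck group $\pi_1(S_0)$ has positive genus and represents $d$ times the generator.

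(ii) A $\Z^2$-cover $M$ of a closed hyperbolic surface $S$ is one-ended and not simply connected, so it has positive genus. The lift $M\to\R^2$ of the defining map is a quasi-isometry carrying $[M]$ to $d$ times the generator, where $d$ is the degree. Hence $|d|$ is a quasiconformal invariant. The lift carries area to a periodic measure, which becomes $\operatorname{area}(S)$ times Lebesgue measure after moving mass a bounded distance. If $|d|=|d'|$, a linear map of $\R^2$ with determinant $\pm\operatorname{area}(S)/\operatorname{area}(S')$, of the appropriate sign, therefore induces an admissible quasi-isometry $M\to M'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
(i) For $0<\lambda<1$, let $H_\lambda=(\R\times\Q_2)\rtimes\Z$, where the generator acts by multiplication by $(\lambda,2)$. We use the following facts, collected in~\cite{Cor}. The groups $H_\lambda$ are Gromov hyperbolic and pairwise non-quasi-isometric. They are not unimodular, so they are non-amenable as metric spaces. The boundary of $H_\lambda$ is connected and has exactly one cut point.

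Let $X_\lambda$ be a graph quasi-isometric to $H_\lambda$. Left translations show that $(X_\lambda,0)$ is homogeneous, so $M(X_\lambda,0)$ is uniformly quasiconformally homogeneous. Suppose it were quasi-isometric to a locally finite vertex-transitive graph. The automorphism group of that graph would be a totally disconnected hyperbolic locally compact group fixing the cut point of its boundary. A non-elementary such group with a fixed boundary point has a Cantor set as boundary~\cite[Theorem 7.3]{CCMT}. This is a contradiction.

(ii) Triangulate $\HH^3$ by lifting a triangulation of a closed hyperbolic $3$-manifold, and let $X$ be the $1$-skeleton. Every locally finite $2$-cycle is the boundary of an integer-valued function $u$ on the positively oriented tetrahedra, unique up to a constant. So $H_2^{\uf}(X)$ is the group of such functions with bounded differences on adjacent tetrahedra, modulo bounded functions. A quasi-isometry $g$ is at bounded distance from a proper map of degree $\pm1$ that is simplicial on a bounded subdivision of its domain. The preimages of a tetrahedron under this map are bounded in number and close to each other. Hence $g$ acts by $u\mapsto\pm u\circ g^{-1}+O(1)$.

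Let $u$ be the integer part of a Busemann function centred at $\xi\in\partial\HH^3$, evaluated at barycentres, and put $c=\partial u$. The orientation-preserving isometries fixing $\xi$ act transitively on $\HH^3$. They change $u$ by a constant plus a uniformly bounded function. So $(X,c)$ is homogeneous, and $M(X,c)$ is uniformly quasiconformally homogeneous.

If a quasi-isometry $g$ preserves the class of $c$, then $u\circ g^{-1}\mp u$ is bounded. Now $u$ tends to $-\infty$ along quasi-geodesic rays ending at $\xi$, and to $+\infty$ along all others. Therefore $g$ fixes $\xi$. If $M(X,c)$ were quasiconformally equivalent to a regular cover of a closed orbifold, the orientation-preserving deck transformations would form a hyperbolic group with boundary $\partial\HH^3$. Its elements would preserve the class of $c$, and so would all fix $\xi$. This is impossible, because a non-elementary word-hyperbolic group acts minimally on its boundary. Finally, a cocompact lattice in $\operatorname{Isom}^+(\HH^3)$ is a quotient of a closed surface group, so $\HH^3$ is quasi-isometric to a regular cover of a closed surface.
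\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The characterization obtained here leaves two cases aside. The first is genus zero, where there are no handles to pay for the tubes of the stabilization Lemma. The second is that of amenable surfaces that are not tileable. Such a surface has neither property~A nor the quasi-isometry type of a group, and we do not know whether one can be uniformly quasiconformally homogeneous. Nor do we know whether Theorem A holds without tileability. The hypothesis enters only once, to bring the number of tubes below the number of available handles.

The dilatations produced by our construction are bounded but large. The method therefore says nothing about the first question of~\cite{BCT}. It remains open whether the lower bound of Kwakkel and Markovic~\cite{KM} has a counterpart in positive genus, even for closed surfaces; see~\cite{Vlamis} for partial results.

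\end{document}
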